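\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bb}{\mathfrak{b}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counting specializations of Galois covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q(T)$ be a regular Galois extension with group $G$ and genus $g\ge2$, whose branch points have degree at most $n$ over $\Q$. Under the abc-conjecture, we prove that its specializations with group $G$ and discriminant at most $x$ number
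\[(c+o(1))\,x^{1/(g-1+|G|)}+O\big(x^{(1-1/(4n))/(g-1)+\epsilon}\big),\qquad c>0.\]
This is an asymptotic formula once there are more than $16n$ branch points. In all cases it lowers the exponent of K\"onig and Legrand, and that of Granville for twists of hyperelliptic curves. Together with Malle's lower bound, our method shows that the specialization set has density zero if there are at least six branch points, or if $|G|$ is odd. A local form of Malle's conjecture gives the same conclusion for every group and every $g\ge2$. No conjecture is needed when the branch points form sufficiently many Galois orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group and $E/\Q(T)$ a \emph{regular $G$-extension}, that is, a Galois extension with group $G$ such that $E\cap\overline\Q=\Q$. Above each $t\in\PP^1(\Q)$ which is not a branch point lies a Galois number field $E_t$, the \emph{specialization} of $E/\Q(T)$ at $t$. For most $t$ its group is $G$, by Hilbert's theorem. This is a principal source of extensions of $\Q$ with prescribed group, and we study how many fields it produces.

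\subsection{The question}

Let $\mathcal S(G,x)$ be the set of $G$-extensions of $\Q$ with discriminant at most $x$ in absolute value, let $\Sp(E)$ be the set of specializations, and put
\[N_E(x)=|\Sp(E)\cap\mathcal S(G,x)|.\]
The set $\Sp(E)$ has \emph{density zero} if $N_E(x)=o(|\mathcal S(G,x)|)$. Throughout, $g$ is the genus of $E$, the branch points are $t_1,\dots,t_r$, their ramification indices are $e_1,\dots,e_r$, and
\[n=\max_i\,[\Q(t_i):\Q].\]

\begin{question}\label{q}
Suppose $g\ge2$. How does $N_E(x)$ grow? Does $\Sp(E)$ have density zero?
\end{question}

K\"onig and Legrand \cite[\S1.1]{KL19} expect a positive answer to the second question. Under the abc-conjecture, they bound $N_E(x)$ from above when $r\ge5$. They deduce density zero when $r\ge7$, provided $G$ satisfies the lower bound conjectured by Malle \cite{Mal02}:
\begin{equation}\label{malle}
|\mathcal S(G,x)|\gg x^{\alpha(G)}\quad(x\to\infty),\qquad \alpha(G)=\frac{p}{(p-1)|G|},
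\end{equation}
where $p$ is the least prime factor of $|G|$.

\subsection{Conditional results}

Our main result concerns the first question.

\begin{theorem}\label{A}
Assume the abc-conjecture, and let $E/\Q(T)$ be a regular $G$-extension of genus $g\ge2$. Set
\[\lambda=\frac1{g-1+|G|},\qquad \mu=\Big(1-\frac1{4n}\Big)\frac1{g-1}.\]
There is a constant $c_E>0$ such that, for every $\epsilon>0$,
\[(c_E+o(1))\,x^\lambda\ \le\ N_E(x)\ \le\ (c_E+o(1))\,x^{\lambda}+O(x^{\mu+\epsilon}).\]
In particular, if $g-1>(4n-1)|G|$, which holds whenever $r>16n$, then
\[N_E(x)\sim c_E\,x^{1/(g-1+|G|)}.\]
\end{theorem}

\noindent The constant is given in \S\ref{s:statement}. For the second question, we first keep the hypotheses of \cite{KL19}.

\begin{theorem}\label{B}
Assume the abc-conjecture. Let $E/\Q(T)$ be a regular $G$-extension of genus $g\ge2$ satisfying one of the following:

{\rm(a)} $g\ge1+|G|/2$, which holds whenever $r\ge6$,

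{\rm(b)} $r\ge4$ and all $e_i\ge3$, which holds whenever $|G|$ is odd,

{\rm(c)} $r=3$ and $1/e_1+1/e_2+1/e_3<1/2$.

\noindent Then $N_E(x)\ll x^{\alpha(G)-\eta}$ for some $\eta>0$. Hence $\Sp(E)$ has density zero if \eqref{malle} holds.
\end{theorem}

For groups of odd order this is the whole expected range. If such a group is nilpotent, only the abc-conjecture is needed, since \eqref{malle} is then known \cite{KM04}.

For groups of even order, we reach the whole range under one more hypothesis. It concerns the distribution of all $G$-extensions of $\Q$ and does not involve $E$.

\medskip
\noindent\textbf{Hypothesis (L).} \emph{If $G$ contains $(\Z/2\Z)^2$, then, for every number field $K$ and every $B$, the $G$-extensions whose decomposition groups are cyclic at all primes $\ell>B$ totally split in $K$ have density zero. If $G$ does not contain $(\Z/2\Z)^2$, then the upper density of the $G$-extensions in which some prime $\ell>B$ has ramification index at least $3$ tends to $0$ as $B\to\infty$.}
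\medskip

This is what the local heuristics behind Malle's conjecture predict (see \cite{Bha07,LS26}). They give weight $\ell^{-2(1-1/e)}$ to a local behaviour at $\ell$ with inertia of order $e$, and the sum of these weights over $\ell$ diverges for $e=2$ and converges for $e\ge3$.

\begin{theorem}\label{C}
Assume the abc-conjecture. Let $G$ be a group of even order satisfying \eqref{malle} and {\rm(L)}. Then $\Sp(E)$ has density zero for every regular $G$-extension $E/\Q(T)$ of genus at least $2$.
\end{theorem}

\subsection{An unconditional result}

\begin{theorem}\label{D}
Let $\omega$ be the number of primes dividing $|G|$, and let $E/\Q(T)$ be a regular $G$-extension whose branch points form $\nu>4\omega$ Galois orbits. Then
\[N_E(x)\ll x^{10/((\nu-4\omega)|G|)+\epsilon}\]
for every $\epsilon>0$. Moreover, $\Sp(E)$ has density zero if $\nu$ is large enough in terms of $G$.
\end{theorem}

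\subsection{Comparison with previous results}

The exponent in \cite[Theorem 3.1]{KL19} is at least $1/(g-1)$, by the Riemann--Hurwitz formula. The same formula gives $n\le r\le4(g-1+|G|)/|G|$, whence
\[\max(\lambda,\mu)\le\frac{15}{16}\cdot\frac1{g-1}+\frac1{16}\cdot\frac1{g-1+|G|}<\frac1{g-1}.\]
So Theorem \ref{A} improves that result for every cover to which it applies, and it needs no condition on the branch points beyond $g\ge2$. Unconditional lower bounds for $N_E(x)$, with a smaller exponent than $\lambda$, are due to D\`ebes \cite{Deb17}. Theorem \ref{D} removes the abc-conjecture from \cite[Theorem 3.7]{KL19}, at the price of counting orbits of branch points.

The main new ingredient is Lemma \ref{key}. It gives a power saving for the number of values of a binary form, of any degree, which are divisible by a square as large as the abc-conjecture permits. The lattice method of Greaves \cite{Gre92} gives none in this range. The idea of factoring the values in a number field and counting the factors in small regions goes back to Nair \cite{Nai76}; see \cite{Reu15,OAI26} for its use with the determinant method. We work on short segments, build an auxiliary polynomial in the manner of Coppersmith \cite{Cop97}, and control the resulting polynomial families by their Wronskians.

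\subsection{Diophantine aspects}

Let $P\in\Z[T]$ be separable, with $y^2=P(t)$ of genus $g\ge2$. For $E=\Q(T,\sqrt{P(T)})$, the function $N_E(x)$ counts the twists $dy^2=P(t)$ with a rational non-Weierstrass point, ordered by the discriminant of $\Q(\sqrt d)$. Granville \cite{Gra07} conjectured that such twists have an asymptotic count with exponent $1/(g+1)$. Under the abc-conjecture, he proved the upper bound $x^{1/(g-1)+\epsilon}$, and he treated the conjecture for $P$ of large degree with only rational roots. Unconditionally, the count is $\gg x^{1/(g+1)}/\log^2x$ by Stewart and Top \cite{ST95}, and $\ll x/\log^\delta x$ for some $\delta>0$ by recent work of Barcau and Turcas \cite{BT26}. Theorem \ref{A} gives:

\begin{corollary}
Under the abc-conjecture, this count is $\ll x^{(1-1/(8g+8))/(g-1)+\epsilon}$, and so $\ll x^{23/24+\epsilon}$ in genus $2$. It is asymptotic to $c\,x^{1/(g+1)}$, with $c>0$, if all irreducible factors of $P$ have degree at most $g/8$.
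\end{corollary}

We do not settle Question \ref{q} completely. We expect $N_E(x)\sim c_Ex^\lambda$ for all $g\ge2$, but our error term is too large when, for instance, the branch points are all conjugate. We have also not removed (L) from Theorem \ref{C}.

\section{Basics}

We fix notation in \S\ref{s:not}, compare discriminants with heights in \S\ref{s:ram}, and prove two elementary lemmas in \S\ref{s:el}. From now on $g\ge2$, and so $r\ge3$.

\subsection{General notation}\label{s:not}

Implied constants may depend on $E$ and on $\epsilon$, an arbitrarily small positive number which may change from line to line. The letter $\ell$ denotes a prime, and $y\approx Y$ means $Y\le y<2Y$. Put
\[\chi=\frac{2g-2}{|G|}=-2+\sum_{i=1}^r\Big(1-\frac1{e_i}\Big)>0,\qquad\sigma=\frac2{2+\chi}<1.\]

After a change of variable in ${\rm PGL}_2(\Q)$, the branch points are algebraic integers. Number them so that $t_1,\dots,t_\nu$ represent the Galois orbits, and put
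\[F_i(u,v)=N_{\Q(t_i)/\Q}(u-t_iv)\quad(i\le\nu),\qquad F=F_1\cdots F_\nu.\]
By a \emph{point} we mean an element $t$ of $\PP^1(\Q)$ which is not a branch point. We represent it by a primitive vector $w=(u,v)\in\Z^2$ and set
\[H(t)=|w|=\max(|u|,|v|),\quad A(t)=\frac{|w|^r}{|F(w)|},\quad z(t)=\frac{|F(w)|}{\rad F(w)},\quad Z(t)=A(t)z(t),\]
where $\rad$ is the product of the distinct prime factors. Note that $A(t)\gg1$. Let $\Delta(t)$ be the root discriminant of $E_t$.

In each field $\Q(t_i)$, fix integral representatives of the ideal classes. Let $\Sigma$ be a finite set of primes containing those which divide their norms, $|G|$, or the discriminant of $F$. A prime outside $\Sigma$ divides at most one of the $F_i(w)$.

\subsection{Ramification in specializations}\label{s:ram}

By Beckmann's theorem \cite[Proposition 4.2]{Bec91} (see \cite[Theorem 2.2]{KL19}), we may enlarge $\Sigma$ so that the following holds for $\ell\notin\Sigma$. If $\ell\nmid F(w)$, then $\ell$ is unramified in $E_t$. If $v_\ell(F_i(w))=m>0$, then $\ell$ has ramification index $e_i/\gcd(m,e_i)$.

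In the latter case $\ell$ occurs in $\Delta(t)$ with exponent $1-\gcd(m,e_i)/e_i\ge1-m/e_i$. Hence
\begin{equation}\label{disc}
\Delta(t)\gg\frac{\rad F(w)}{\prod_{i\le\nu}|F_i(w)|^{1/e_i}}\gg\frac{H(t)^{2+\chi}}{Z(t)}.
\end{equation}
We use the abc-conjecture only through its consequence $\rad F(w)\gg|w|^{r-2-\epsilon}$, due to Elkies, Langevin and Granville \cite[Theorem 5]{Gra98}. With \eqref{disc}, it gives
\begin{equation}\label{abc}
Z(t)\ll H(t)^{2+\epsilon},\qquad H(t)\ll\Delta(t)^{1/\chi+\epsilon}.
\end{equation}

\subsection{Lattices and progressions}\label{s:el}

A parallelogram of area $V$ centred at the origin contains $O(1+V/c)$ primitive vectors of $\Z^2$ lying in a given sublattice of index $c$ \cite[Lemma 1]{HB02}.

\begin{lemma}\label{lat}
Let $H,Q,Y,Z\ge1$. Among the points with $H(t)\approx H$,

{\rm(a)} $O(QH^\epsilon+H^2Z^{-1+\epsilon})$ satisfy $Z(t)\ge Z$ and $\rad z(t)\le Q$,

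{\rm(b)} $O(Y^{1+\epsilon}+H^2Y^{-1+\epsilon})$ are such that $z(t)$ has a divisor $y\approx Y$.
\end{lemma}

\begin{proof}
Let $A\ge1$. We count the points with $A(t)\gg A$ for which $z(t)$ has a divisor $y\approx Y$ with $\rad y\le Q$. All but at most one of the $r$ numbers $|u-t_iv|$ are $\gg H$, so $w$ lies in one of $O(1)$ centred parallelograms of area $O(H^2/A)$. Moreover $y\rad y$ divides $F(w)$, which places $w$ in one of $O(Y^\epsilon)$ lattices of index $y\rad y$, by Hensel's lemma. Since $\sum_y y^{-\epsilon}/\rad y$ converges, the count is
\[\ll Y^\epsilon\sum_{y\approx Y}\frac1{\rad y}\Big(Q+\frac{H^2}{AY}\Big)\ll Y^{2\epsilon}\Big(Q+\frac{H^2}{AY}\Big).\]
For (b), take $A=1$ and $Q=2Y$. For (a), take $y=z(t)$ and $A=\max(1,Z/Y)$, and sum over the powers $Y\ll H^r$ of $2$.
\end{proof}

\begin{lemma}\label{ap}
Let $U,V\in\Z[s]$ have degree less than $k$, and let $\Lambda\subseteq\Z^2$ have index $I$. The set of integers $s$ with $(U(s),V(s))\in\Lambda$ is a union of $O_{k,\epsilon}(I^\epsilon)$ arithmetic progressions whose moduli divide $I$.
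\end{lemma}

\begin{proof}
In a basis adapted to $\Lambda$, the condition consists of at most two congruences $f(s)\equiv0\bmod\ell^a$ for each $\ell\mid I$, with $\deg f<k$ and $\ell^a\mid I$. It suffices to show that each defines a union of at most $k$ residue classes with moduli dividing $\ell^a$. We may assume $f$ is non-constant.

Let $s$ be a solution and $\alpha\in\overline\Q_\ell$ a root of $f$ nearest to $s$. If $|s'-\alpha|_\ell\le|s-\alpha|_\ell$, then $|s'-\alpha'|_\ell\le|s-\alpha'|_\ell$ for every root $\alpha'$, so $s'$ is a solution too. Thus the solution set is cut out by a union of discs, at most one for each root. It is also invariant under translation by $\ell^a$, and the claim follows.
\end{proof}

\section{The number of specializations}

\subsection{Statement of the main result}\label{s:statement}

Let $\Delta_\ell(t)$ be the $\ell$-part of $\Delta(t)$, and set
\[\Phi(w)=\prod_{i\le\nu}|F_i(w)|^{1-1/e_i},\qquad\rho_\ell(t)=\Delta_\ell(t)\prod_{i\le\nu}|F_i(w)|_\ell^{1-1/e_i}.\]
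Then $\Phi$ is homogeneous of degree $2+\chi$, and $\Delta(t)=\Phi(w)\prod_\ell\rho_\ell(t)$. By Krasner's lemma, $\rho_\ell$ extends to a locally constant function on $\PP^1(\Q_\ell)$ minus the branch points. Using the ${\rm GL}_2(\Z_\ell)$-invariant probability measure on $\PP^1(\Q_\ell)$, define
\[C=\frac3{\pi^2}\operatorname{area}\{w\in\mathbb R^2:\Phi(w)\le1\}\prod_\ell\int_{\PP^1(\Q_\ell)}\rho_\ell^{-\sigma}.\]
The area and each integral are finite because $\sigma<1$. For $\ell\notin\Sigma$, \S\ref{s:ram} gives $1\le\rho_\ell(t)^{-1}\le\ell^{v_\ell(z(t))}$, so the integral is $1+O(\ell^{\sigma-2})$. Hence $0<C<\infty$.

Let $\Gamma$ be the group of those $\gamma\in{\rm PGL}_2(\Q)$ whose action on $\Q(T)$ extends to $E$. It permutes the branch points, and so it is finite. Theorem \ref{A}, with $c_E=C/|\Gamma|$, follows from the next statement.

\begin{theorem}\label{main}
Assume the abc-conjecture. Let $\mathcal N(R)$ be the number of points with $\Delta(t)\le R$.

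{\rm(a)} One has $\mathcal N(R)=(C+o(1))R^\sigma+O\big(R^{(2-1/(2n))/\chi+\epsilon}\big)$.

{\rm(b)} With $R=x^{1/|G|}$, one has $(C+o(1))R^\sigma\le|\Gamma|\,N_E(x)\le\mathcal N(R)+O(1)$.
\end{theorem}

The proof rests on the following unconditional lemma, proved in \S\ref{s:key}.

\begin{lemma}\label{key}
Fix a factor $F_i$, of degree $d$, and integers $m\ge2$ and $k\ge md$. Put $a=md/2$ and $j=k-a$. There is $\kappa\in(0,1]$ with the following property. Let $H,Y\ge2$, let $\Lambda\subseteq\Z^2$ have index $c\le H^{r+1}$, and let $L$ satisfy
\begin{equation}\label{cond}
1\le L\le Y^{1/d},\qquad L^jH^2\le\kappa\,c^{1-a/j}\,Y^{m-(ma/2-1)/j}.
\end{equation}
Consider the primitive vectors $w\in\Z^2$ lying in $\Lambda$, with $|w|<2H$ and $F_i(w)\ne0$, such that $y^m\mid F_i(w)$ for some squarefree $y\approx Y$ prime to $c$ and to $\Sigma$. Their number is
\[\ll_{m,k} H^\epsilon\,\frac YL\Big(1+\frac{H^2}{cY^{m-1}}\Big).\]
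\end{lemma}

\subsection{Proof of Theorem \ref{main} under Lemma \ref{key}}

\subsubsection{Points with large $Z(t)$}

\begin{proposition}\label{tail}
Assume the abc-conjecture and put $\delta=1/(2n)$. For $H,Z\ge1$, the number of points with $H(t)\approx H$ and $Z(t)\ge Z$ is $O(H^2Z^{-1+\epsilon}+H^{2-\delta+\epsilon})$.
\end{proposition}

\begin{proof}
We may take $H$ large. Lemma \ref{lat} deals with the points for which $\rad z(t)$ is at most $H^{2-\delta}$ or has a divisor in $[H^\delta,H^{2-\delta}]$. For any other point, $z(t)$ has a prime factor $y>H^{2-\delta}$. Indeed, otherwise all its prime factors would be less than $H^\delta$, and some product of them would lie in $[H^\delta,H^{2\delta}]$.

Then $y^2\mid F_i(w)$ for some $i$, which forces $3\le d=\deg F_i\le n$. By \eqref{abc}, we have $y\approx Y$ for one of $O(\log H)$ values $Y$ with $H^{2-\delta}\le Y\ll H^{2+\epsilon}$. Apply Lemma \ref{key} with $m=2$, $c=1$, $k=2n+d$ and $L=H^\delta$. Here $a=d$, $j=2n$ and $L^jH^2=H^3$, while
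\[Y^{2-(d-1)/(2n)}\ge H^{(2-\delta)(3/2+\delta)}=H^{3+\delta/2-\delta^2}.\]
As $\delta\le1/6$, condition \eqref{cond} holds. We obtain $O(H^\epsilon(Y+H^2)/L)=O(H^{2-\delta+\epsilon})$ points.
\end{proof}

\subsubsection{Counting points}

For $M>\max\Sigma$, let $\mathcal T_M(R)$ be the set of points with $\Delta(t)\le R$, $A(t)\le M$ and $z(t)\le M$. By \eqref{disc}, any other point with $\Delta(t)\le R$ and $H(t)\approx H$ has $Z(t)\gg\max(M,H^{2+\chi}/R)$. Sum Proposition \ref{tail} over the powers $H\ll R^{1/\chi+\epsilon}$ of $2$. The first terms are largest near $H=(MR)^{\sigma/2}$ and decay geometrically on both sides. So, uniformly in $M$,
\begin{equation}\label{trunc}
0\le\mathcal N(R)-|\mathcal T_M(R)|\ll M^{\sigma-1+\epsilon}R^\sigma+R^{(2-\delta)/\chi+\epsilon}.
\end{equation}

Now fix $M$. The condition $z(t)\le M$ consists of congruence conditions at the primes $\ell\le M$, and of the conditions $\ell^2\nmid F(w)$ for $\ell>M$. When it holds, $\Delta(t)=\Phi(w)\prod_{\ell\le M}\rho_\ell(t)$, and the product depends only on $w$ modulo a fixed integer. We are therefore counting primitive vectors in residue classes, inside dilates by factors $O_M(R^{\sigma/2})$ of the bounded region $\{\Phi\le1,\ A\le M\}$.

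Impose $\ell^2\nmid F(w)$ at first only for $M<\ell\le M'$. This is a finite set of congruence conditions, and by Proposition \ref{tail} it changes the count by $O_M(R^\sigma/\sqrt{M'})+o(R^\sigma)$. Letting $R$ and then $M'$ tend to infinity, we get $|\mathcal T_M(R)|=(C_M+o(1))R^\sigma$, where
\[C_M=\frac3{\pi^2}\operatorname{area}\{\Phi\le1,\ A\le M\}\int_{z\le M}\prod_\ell\rho_\ell^{-\sigma}.\]
The integral is taken in $\prod_\ell\PP^1(\Q_\ell)$, where $z$ is finite almost everywhere since $\sum\ell^{-2}<\infty$. By monotone convergence, $C_M\to C$. With \eqref{trunc}, this proves (a).

\subsubsection{From points to fields}

For $\gamma\in\Gamma$ one has $E_{\gamma t}=E_t$, and only finitely many points have a non-trivial stabilizer. This gives the upper bound in (b). For the lower bound we adapt the treatment of values of binary forms in \cite{HB02,SX19}.

Fix $M$. The points of $\mathcal T_M(R)$ have height at most $H=O_M(R^{\sigma/2})$. A thin subset of $\PP^1(\Q)$ has $o(H^2)$ such points \cite[\S3.4]{Ser92}, so we may discard those for which $E_t$ does not have group $G$.

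Suppose $t,t'\in\mathcal T_M(R)$ and $E_t=E_{t'}$. For $\ell>M$, the valuation $v_\ell(F(w))$ is $1$ if $\ell$ ramifies in $E_t$ and $0$ otherwise. Hence $(w,w')$ lies on one of $O_M(1)$ surfaces
\[F(w)=bF(w'),\qquad b\in\Q^\times,\]
in $\PP^3$. These are smooth of degree $r\ge3$. By \cite[Theorem 6]{HB02}, each has $O(H^{52/27+\epsilon})$ rational points of height at most $H$ outside its lines. We discard the corresponding $t$.

A line of the surface through $(w,w')$ contains no point $(0,w_0)$, because $F(w'+sw_0)$ is not constant in $s$. Likewise it contains no point $(w_0,0)$. So it is the graph of a linear isomorphism, and $t'=\gamma t$ for one of the finitely many $\gamma\in{\rm PGL}_2(\overline\Q)$ permuting the branch points. If $\gamma$ is not defined over $\Q$, this happens for at most two $t$. If $\gamma\in{\rm PGL}_2(\Q)\setminus\Gamma$, the compositum of $E$ with its pullback by $\gamma$ has degree greater than $|G|$, so $E_t=E_{\gamma t}$ only on a thin set.

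Thus, after removing $o(R^\sigma)$ points from $\mathcal T_M(R)$, each field occurs at most $|\Gamma|$ times. This gives $|\Gamma|N_E(x)\ge(C_M+o(1))R^\sigma$, and we let $M\to\infty$.\qed

\begin{remark}
If all branch points are rational, the prime factors of $z(t)$ are $O(H^{1/2})$. Lemma \ref{lat} alone then gives Proposition \ref{tail} with $\delta=3/4$, and the asymptotic formula of Theorem \ref{A} holds for $r\ge11$.
\end{remark}

\subsection{Proof of Lemma \ref{key}}\label{s:key}

Write $\theta=t_i$, $K=\Q(\theta)$ and $D=Y^{1/d}$. We may assume $Y^m\ll H^d$, since otherwise there is nothing to count.

\subsubsection{Reduction to segments}

For each $w$ to be counted, choose a suitable $y$ and put $\bb=(y,u-\theta v)\subseteq O_K$. As $y$ is squarefree and prime to $\Sigma$, the ideal $\bb$ is a product of unramified primes of degree one, one above each prime factor of $y$. Moreover
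\[u-\theta v\in\bb^m,\qquad\bb^h\cap\Z=y^h\Z\quad(h\ge1).\]
A given $\bb$ confines $w$ to a lattice of index $cy^m$, which is at least $H^2$ by \eqref{cond}. So each $\bb$ accounts for $O(1)$ vectors.

Choose a class representative $\mathfrak c$ such that $\bb\mathfrak c$ is principal, and a generator $\beta$ whose conjugates are all $O(D)$. Then $\beta$ determines $\bb$. It also generates the field $K$, because the primes dividing $y$ divide its norm exactly once. Using an integral basis containing $1$, we cover the possible $\beta$ by $O(Y/L)$ segments
\[\{\beta_0+s:s\in\Z,\ 0\le s\le L\},\]
where $\beta_0\in O_K$ generates $K$ and has conjugates $O(D)$. It remains to show that one segment accounts for $O(H^\epsilon(1+H^2/(cY^{m-1})))$ vectors.

\subsubsection{An auxiliary polynomial}

Consider pairs $P_1=\sum_{l<k}a_ls^l$, $P_2=\sum_{l<k}b_ls^l$ in $\Z[s]$ such that
\begin{equation}\label{van}
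(s+\beta_0)^m\ \text{ divides }\ \theta P_1+P_2\ \text{ in }O_K[s].
\end{equation}
This means that $\sum_l\binom lh(-\beta_0)^{l-h}(\theta a_l+b_l)=0$ for $0\le h<m$. In an integral basis these are $md=2a$ equations with integer coefficients. They are independent, since the rational polynomials of degree less than $md$ map bijectively onto $K[s]/(s+\beta_0)^m$. So the solutions form a lattice of rank $2k-2a=2j$.

We bound its covolume in the coordinates $L^la_l$, $L^lb_l$. The coefficient of $a_l$ or $b_l$ in an equation of order $h$ is $O(D^{l-h})$, and the orders of the equations add up to at least $d$. Take any $2a$ unknowns, and let $S$ be the sum of their indices $l$. The corresponding minor is $O(D^{S-d})$, and
\[S\le\sum_{h=1}^{2a}(k-h/2)\le2ak-a^2.\]
The Pl\"ucker coordinates of the solution lattice are, up to sign, the complementary minors divided by their greatest common divisor. All $2k$ indices add up to less than $k^2$, and $1\le L\le D$. Hence the covolume is
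\[\ll\max_S L^{k^2-S}D^{S-d}\le L^{j^2}D^{2aj+a^2-d}=L^{j^2}Y^{mj+ma/2-1}.\]

Require also that $a_lu+b_lv\equiv0\bmod c$ for all $l$ and all $(u,v)\in\Lambda$. This defines a sublattice of index at most $c^k$. By Minkowski's theorem it contains a non-zero pair such that, for $0\le s\le L$,
\[|P_1(s)|+|P_2(s)|\ll\big(c^{j+a}L^{j^2}Y^{mj+ma/2-1}\big)^{1/(2j)}\le\kappa^{1/2}cY^m/H.\]
The last inequality is \eqref{cond}. The coefficients of $P_1$ and $P_2$ obey the same bound.

Let $w$ correspond to $\beta=\beta_0+s$. By \eqref{van}, the integer
\[P_1(s)u+P_2(s)v=P_1(s)(u-\theta v)+(\theta P_1(s)+P_2(s))v\]
lies in $\bb^m$, so it is divisible by $y^m$. It is also divisible by $c$. If $\kappa$ is small enough, its absolute value is less than $cY^m$, and so it vanishes.

Write $(-P_2,P_1)=P_0\cdot(U,V)$ in $\Z[s]$, with $U$ and $V$ coprime over $\Q$. Their coefficients are at most $H^{O(1)}$, and the ideal $(U,V)$ of $\Z[s]$ contains a positive integer $I\le H^{O(1)}$. The zeros of $P_0$ account for $O(1)$ vectors. For the others, as $w$ is primitive,
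\begin{equation}\label{par}
(U(s),V(s))=qw\quad\text{for some integer }q\mid I.
\end{equation}

\subsubsection{Counting in a polynomial family}\label{s:fam}

Expand $U-\theta V=\sum_h\gamma_h(s+\beta_0)^h$. The $\gamma_h$ lie in $O_K$ and have norm at most $H^{O(1)}$. They are not all zero if some $w$ satisfies \eqref{par}, since $F_i(w)\ne0$. Let $h$ be least with $\gamma_h\ne0$.

Suppose $h<m$. Each prime factor of $\bb$ divides $s+\beta_0$ exactly once, and $\bb^m$ divides $U(s)-\theta V(s)$. Hence $\bb\mid\gamma_h$. This leaves $O(H^\epsilon)$ ideals, and so $O(H^\epsilon)$ vectors.

Suppose now $h\ge m$. Then $U/V$ is not constant, so the Wronskian
\[\mathcal W=UV'-U'V=(U-\theta V)V'-(U-\theta V)'V\]
is non-zero. It is divisible by $(s+\beta_0)^{m-1}$ in $O_K[s]$. Therefore $y^{m-1}\mid\mathcal W(s)$ at each of our values of $s$. We discard the $O(1)$ zeros of $\mathcal W$.

Fix $q$ and the ideal $\bb_0=\bb+(I)$, of norm $y_0=\gcd(y,I)$; there are $O(H^\epsilon)$ choices. Then $w$ lies in the lattice $\Lambda_0=\{(u,v)\in\Lambda:u-\theta v\in\bb_0^m\}$, of index $cy_0^m$. By Lemma \ref{ap} applied to $q\Lambda_0$, the integer $s$ lies in one of $O(H^\epsilon)$ progressions $s=s_0+q_0\xi$, with $0\le s_0<q_0\le H^{O(1)}$, for which the polynomial map
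\[\psi(\xi)=q^{-1}\big(U(s_0+q_0\xi),V(s_0+q_0\xi)\big)\]
sends all of $\Z$ into $\Lambda_0$. Fix such a progression. As $\psi$ has degree less than $k$, the coefficients of $k!\,\psi$ lie in $\Lambda_0$. Hence
\[J(\xi)=k!\det(\psi(\xi),\psi'(\xi))=k!\,q_0q^{-2}\,\mathcal W(s)\]
is an integer divisible by $cy_0^m$. At our values of $\xi$ it is non-zero. It is also divisible there by $(y/y_0)^{m-1}$, since $y/y_0$ is prime to $q$. Thus
\begin{equation}\label{low}
J(\xi)\ne0\quad\text{and}\quad cy^{m-1}\mid J(\xi).
\end{equation}

Let $N$ be the number of these values of $\xi$, and suppose $N\ge k$. Choose $k$ of them, $\xi_1,\dots,\xi_k$, at mutual distances $\gg N$. Put $\Pi(\xi)=\prod_l(\xi-\xi_l)$, and number them so that $|\Pi'(\xi_1)|$ is least. Differentiating Lagrange's interpolation formula gives
\[\psi'(\xi_1)=\sum_{l=2}^k\frac1{\xi_1-\xi_l}\Big(\psi(\xi_1)+\frac{\Pi'(\xi_1)}{\Pi'(\xi_l)}\psi(\xi_l)\Big).\]
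Since $|\psi(\xi_l)|<2H$ for all $l$, we get
\begin{equation}\label{up}
|J(\xi_1)|\ll H^2/N.
\end{equation}
By \eqref{low} and \eqref{up}, $N\ll1+H^2/(cY^{m-1})$. This proves the lemma.\qed

\section{Density results}

We deduce Theorems \ref{B} and \ref{C}, after recording a variant of Lemma \ref{key}.

\subsection{A variant of the main lemma}

\begin{lemma}\label{mix}
There is $\tau>0$, depending only on $r$, with the following property. Let $Y_2,Y_3\ge1$ satisfy $Y_2^2Y_3^3\ge H^{5/2}$. Consider the points with $H(t)\approx H$ such that $y_2^2y_3^3\mid F(w)$, for some $y_2\approx Y_2$ and $y_3\approx Y_3$ with $y_2y_3$ squarefree and prime to $\Sigma$.

{\rm(a)} Their number is $\ll Y_2Y_3H^{-\tau}(1+H^2/(Y_2Y_3^2))$.

{\rm(b)} Suppose $F_1$ is linear, fix an integer $b\ne0$, and let $W\ge1$. Require in addition that $F_1(w)/b$ be a cube, that $|F_1(w)|\ge W$, and that $F_1(w)$ be prime to $y_2y_3$. Then their number is $\ll_b Y_2Y_3H^{-\tau}(1+H^2/(Y_2Y_3^2W^{2/3}))$.
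\end{lemma}

\begin{proof}
For $m=2,3$, write $y_m=\prod_iy_{i,m}$ with $y_{i,m}^m\mid F_i(w)$, and restrict each factor to a dyadic range. Let $y=y_{i,m}\approx Y$ be a factor with the largest range, so that $Y\gg H^{5/(12r)}$. The other factors place $w$ in one of $O(H^\epsilon Y_2Y_3/Y)$ lattices, whose index $c\ll H^r$ satisfies $cY^m\gg H^{5/2}$ and $cY^{m-1}\gg Y_2Y_3^2$.

Take $k$ large in terms of $r$, with $j\ge10a$. The right side of the second inequality in \eqref{cond} is then at least $\kappa(cY^m)^{9/10}\gg H^{9/4}$. So Lemma \ref{key} applies for large $H$ with $L=H^{1/(5j)}$, and (a) follows.

For (b), we improve the bound for $N$ in \S\ref{s:fam}. The polynomial $f=k!\,F_1\circ\psi\in\Z[\xi]$ has bounded degree and coefficients at most $H^{O(1)}$.

Suppose $f$ is not a constant times a cube. The same then holds modulo all but $O(\log H)$ primes. For the remaining large primes $\ell\equiv1\bmod3$, Weil's bound shows that $f(\xi)/(k!\,b)$ is a cube modulo $\ell$ for at most $\ell/2$ classes $\xi$. As $\xi$ ranges over an interval of length at most $L$, the large sieve with the primes $\ell\le L^{1/2}$ gives $N\ll L^{1/2}H^\epsilon$.

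Otherwise $f=b_1f_1^3$ with $b_1\in\Z$ and $f_1\in\Z[\xi]$. The integer $b_1f_1(\xi)^2$ divides $f(\xi)$ and $f'(\xi)$, hence also $k!\,J(\xi)$. It is at least $W^{2/3}$ in absolute value, and its greatest common divisor with $cy^{m-1}$ divides $k!$. So \eqref{low} improves to $|J(\xi)|\gg cY^{m-1}W^{2/3}$, and \eqref{up} gives $N\ll1+H^2/(cY^{m-1}W^{2/3})$.

In both cases we obtain (b), after decreasing $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By the Branch Cycle Lemma \cite[Lemma 2.8]{Vol96}, an inertia generator at a real branch point is conjugate to its inverse. If $|G|$ is odd, there is therefore no real branch point. Then $r$ is even and (b) holds. So in cases (a) and (c) we may assume that $|G|$ is even, that is, $x^{\alpha(G)}=R^2$ with $R=x^{1/|G|}$.

\subsubsection{Cases {\rm(a)} and {\rm(c)}}

Condition (a) says that $\chi\ge1$, which is true if $r\ge6$. Then $\max(\lambda,\mu)<1/(g-1)\le\alpha(G)$, and Theorem \ref{A} applies.

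In case (c) we have $1/2<\chi<1$. If $\Delta(t)\le R$ and $H(t)\approx H$, then \eqref{disc} and \eqref{abc} give $\rad F(w)\ll RH^{1-\chi}\ll R^{1/\chi+\epsilon}$ and $H^2/Z(t)\ll R$. Lemma \ref{lat}(a) yields $\mathcal N(R)\ll R^{1/\chi+\epsilon}$, which suffices.

\subsubsection{Case {\rm(b)}}

Put $X=x^{\alpha(G)}$. If $\Delta(t)\le x^{1/|G|}$, the product of the primes ramified in $E_t$ is at most $X$. Consider such points with $H(t)\approx H$. Let $y_m$ be the product of the primes $\ell\notin\Sigma$ with $v_\ell(F(w))=m$, and put $Q=\prod_{m\ge2}y_m$ and $Q'=\prod_{m\ge3}y_m$. Then
\begin{equation}\label{qq}
QQ'\prod_{m\ge4}y_m\ll Z(t)\ll H^{2+\epsilon}.
\end{equation}
As all $e_i\ge3$, the primes dividing $y_1y_2$ ramify. Since $r\ge4$, this gives
\begin{equation}\label{xx}
X\ge y_1y_2\gg\frac{H^4}{Z(t)Q'}\gg\frac{H^{2-\epsilon}}{Q'}.
\end{equation}
From \eqref{qq}, \eqref{xx} and $Q'\le Q$ we get
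\[H\ll X^{1+\epsilon},\qquad Q\ll XH^\epsilon,\qquad H^2/Z(t)\ll X^{1/2}.\]

Let $\delta>0$ be small in terms of $r$. By Lemma \ref{lat}(a), there are $O(X^{1-\delta+\epsilon})$ points with $Q\le X^{1-\delta}$. For the others, \eqref{qq} gives $X\ll H^3$, and then \eqref{xx} gives $QQ'\gg H^{2-4\delta}$. So $\prod_{m\ge4}y_m\ll H^{5\delta}$ by \eqref{qq}, whence
\[y_2y_3^2\gg H^{2-14\delta},\qquad y_2^2y_3^3\gg H^{3-21\delta}.\]
By Lemma \ref{mix}(a), there are $O(XH^{-\tau+14\delta+\epsilon})$ such points. As $H\gg X^{1/3}$, this saves a power of $X$. We conclude by summing over the $O(\log X)$ dyadic values of $H$.\qed

\subsection{Proof of Theorem \ref{C}}

\subsubsection{Groups containing $(\Z/2\Z)^2$}

Here we only need the local obstruction found in \cite{KLN19}, which we recall. Let $K$ be a number field over which all ramification points of the curve attached to $E$ are rational. Let $\ell$ be a large prime, totally split in $K$ and ramified in $E_t$. A point of the curve above $t$ has the same reduction as a ramification point, and this reduction is $\mathbb F_\ell$-rational. The decomposition group therefore lies in its stabilizer in $G$, which is cyclic. Unramified primes have cyclic decomposition groups too. So $\Sp(E)$ has density zero by (L).

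\subsubsection{The remaining groups}

Now the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion. Let $\overline G$ be the quotient of $G$ by its largest normal subgroup of odd order. By Burnside's transfer theorem and the Brauer--Suzuki theorem \cite{BS59}, $\overline G$ has a unique involution $\iota$.

Fix $B>\max\Sigma$. Let $\mathcal T$ be the set of points such that every prime $\ell>B$ has ramification index at most $2$ in $E_t$. By (L) and \eqref{malle}, it suffices to prove
\begin{equation}\label{goal}
|\{t\in\mathcal T:\Delta(t)\le R\}|=o(R^2).
\end{equation}

Put $e_i'=e_i/\gcd(e_i,2)$. For $t\in\mathcal T$ and $\ell>B$, the integer $e_i'$ divides $v_\ell(F_i(w))$. We use the descent of \cite{DG95,Beu98}. There is a Galois cover $\pi:\mathcal Y\to\PP^1$ over $\overline\Q$ with ramification index $e_i'$ at each $t_i$ and unramified elsewhere, except in two cases: exactly one $e_i'$ exceeds $1$, or exactly two do and they are distinct.

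Suppose first that $\pi$ exists. By the theorems of Beckmann and Hermite, its fibres above $\mathcal T$ consist of points rational over a single number field $K$. If $\mathcal Y$ has positive genus, \eqref{abc} and the Mordell--Weil theorem bound the left side of \eqref{goal} by $O(R^\epsilon)$.

If $\mathcal Y$ has genus $0$, then $\pi$ is determined by its ramification data. Marked with a point above $t\in\mathcal T$, it has no automorphisms and is isomorphic to all its conjugates, so it descends to $\Q$. The models so obtained become isomorphic over a fixed number field, hence are finite in number. We may thus assume that $\pi:\PP^1\to\PP^1$ is defined over $\Q$ and that $t=\pi(t')$ with $t'$ rational.

By Abhyankar's lemma, a geometric component of the pullback of our cover by $\pi$ has only branch points of index $2$, say $k$ of them. Its genus is at least $2$, so $k\ge5$. Its branch cycles are $k$ involutions of $G$ with product $1$, so $\iota^k=1$. Thus $k$ is even and at least $6$. Let $P$ be an integral form of degree $k$ vanishing at these branch points, and let $w'$ represent $t'$. By \S\ref{s:ram}, a large prime ramifies in $E_t$ exactly when it ramifies in $\Q(\sqrt{P(w')})$. Theorem \ref{main}(a), applied to the double cover defined by $P$, for which $\chi=k/2-2\ge1$, gives \eqref{goal}.

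\subsubsection{The two exceptional cases}

Here the one or two branch points with $e_i'>1$ are rational, and all others have index $2$. So $\overline G/\langle\iota\rangle$ is cyclic and $\overline G$ is abelian. Every inertia generator is conjugate to its inverse, hence has order at most $2$ in $\overline G$. Thus $|\overline G|=2$.

An element of $G$ of even order which is conjugate to its inverse must then be an involution. Indeed, it is inverted by a $2$-element. This commutes with the involution among its powers, and so equals $1$ or that involution, as the Sylow $2$-subgroups have order $2$.

Consequently the indices are $2,\dots,2,a,b$, with an even number $k$ of twos and with $a<b$ odd. We allow $a=1$. Put $s=1/a+1/b$, so that $\chi=k/2-s$. For $t\in\mathcal T$, two independent linear forms in $w$ are an $a$-th power and a $b$-th power, up to bounded factors. So $\mathcal T$ has $O(H^s)$ points of height at most $H$. By \eqref{abc}, this proves \eqref{goal} if $s<2\chi$, that is, if $3s<k$.

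If $a\ge3$, then $3s\le8/5<2\le k$. If $a=1$, then $k\ge4$ because $\chi>0$, and $3s=3+3/b$. Only the indices $(2,2,2,2,3)$ remain.

In that case $\chi=2/3$, and we may write $F=F_1P$, with $P$ quartic and $F_1(w)$ a cube up to a bounded factor. Consider the points with $H(t)\approx H\ll R^{3/2+\epsilon}$, and let $\delta>0$ be small. The bound $O(H^{4/3})$ suffices unless $R^2\le H^{4/3+\delta}$, which we assume. Let $y_m$ be the product of the primes $\ell\notin\Sigma$ with $v_\ell(P(w))=m$. Then $y_1\le R^2\le H^{4/3+\delta}$, and
\[H^{3-\epsilon}\ll|F_1(w)|^{1/3}\rad P(w),\qquad(\rad P(w))^2\ll y_1H^4,\qquad(\rad P(w))^3\ll y_1^2y_2H^4.\]
The first inequality is \eqref{abc}; the others are checked prime by prime. Together with $y_2\rad P(w)\ll H^4$, they give
\[|F_1(w)|\gg H^{1-2\delta},\qquad H^{4/3-3\delta}\ll y_2\ll H^{4/3+\epsilon}.\]
Lemma \ref{mix}(b), with $Y_3=1$, bounds the number of these points by $O(H^{4/3-\tau+5\delta})$. For $\delta$ small, summing over dyadic $H$ proves \eqref{goal}.\qed

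\section{The unconditional result}

We prove Theorem \ref{D}. Put $R=x^{1/|G|}$ and consider a point with $\Delta(t)\le R$. For $i\le\nu$, let $X_i$ be the product of the primes $\ell\notin\Sigma$ with $e_i\nmid v_\ell(F_i(w))$. These primes ramify in $E_t$, so $X_1\cdots X_\nu\le R^2$. The $4\omega+1$ smallest $X_i$ are therefore at most $R^{2/(\nu-4\omega)}$, and five of the corresponding $e_i$ have a common prime factor $q$.

Fix $q$ and these five indices, say $1,\dots,5$. It suffices to show that each value $X$ of $X_1\cdots X_5$ comes from $O(X^\epsilon)$ points. Let $h$ be one more than the number of prime factors of $X$.

Let $\mathcal C$ be the smooth projective curve given by
\[y_i^q=\frac{T-t_i}{T-t_5}\qquad(1\le i\le4).\]
It has genus at least $2$. Fix a number field $K$ over which $t_1,\dots,t_5$, the $q$-th roots of unity, a point of $\mathcal C$, and the $q$-torsion of its Jacobian $\mathcal J$ are rational. Let $S$ consist of the infinite places of $K$, the places above $\Sigma$ or dividing $X$, and the places of bad reduction of $\mathcal J$. Let $\Pi$ be the Galois group of the maximal pro-$q$ extension of $K$ unramified outside $S$. By Kummer theory, $\Pi$ has $O(h)$ generators.

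Outside $S$, the valuations of $(t-t_i)/(t-t_5)$ are divisible by $q$. So $t$ lifts to $\mathcal C(K')$, where $K'$ is the fixed field of the kernel $\Pi'$ of one of the $e^{O(h)}$ homomorphisms $\Pi\to(\Z/q\Z)^4$. By Schreier's inequality, $\Pi'$ also has $O(h)$ generators. The descent map embeds $\mathcal J(K')/q\mathcal J(K')$ into ${\rm Hom}(\Pi',\mathcal J[q])$, so $\mathcal J(K')$ has rank $O(h)$.

By a theorem of R\'emond \cite{Rem00}, a subgroup of $\mathcal J(\overline\Q)$ of finite rank $\rho$ contains at most $c^{1+\rho}$ points of $\mathcal C$, with $c$ depending only on the embedded curve. Hence $X$ comes from $e^{O(h)}\ll X^\epsilon$ points, which proves the bound on $N_E(x)$.

Finally, since $G$ has a regular realization, \cite[Theorem 1.1]{Deb17} gives $|\mathcal S(G,x)|\gg x^\beta$ for large $x$, with $\beta>0$ depending only on $G$. So $\Sp(E)$ has density zero as soon as $\nu>4\omega+10/(\beta|G|)$.\qed

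\end{document}
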